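\documentclass[a4paper,12pt,fleqn]{article}

\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ZZp}{\mathbb{Z}_+^*}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\eqdef}{\mathrel{\mathop:}=}
\newcommand{\moy}[2]{\left\langle #1 \right\rangle_{#2}}

\title{\bf Semi-infinite TASEP with an Arbitrary Boundary Mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the totally asymmetric exclusion process on the positive half-line, driven by a boundary mechanism of finite range. For one attractive mechanism, a small perturbation of a Poisson source, Sonigo obtained the asymptotic flux at the first order, in terms of a survival probability $p(\lambda)$. We prove a strong law of large numbers for every mechanism, attractive or not. The flux is a continuous function of the rates, and it is analytic wherever it is smaller than $1/4$. The process always has a stationary measure which is asymptotically product with the corresponding density, as Sonigo conjectured. We also compute the first order term for every perturbation of a Poisson source, and find $p(\lambda)=1-2\lambda$. The proofs rest on a comparison of height functions and on a family of explicit test functions.
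\end{abstract}

\section{Introduction}

The totally asymmetric simple exclusion process (TASEP) on $\ZZp\eqdef\{1,2,\ldots\}$ has state space $X\eqdef\{0,1\}^{\ZZp}$. Each particle jumps one step to the right at rate $1$, provided that the target site is empty. Put $c_x(\eta)\eqdef\eta(x)(1-\eta(x+1))$, and let $\eta_{x,x+1}$ be $\eta$ with the values at $x$ and $x+1$ exchanged. The jumps are described by the \emph{bulk} generator
\[
Lf(\eta)\eqdef\sum_{x\geq1}c_x(\eta)\left[f(\eta_{x,x+1})-f(\eta)\right].
\]
If in addition a particle is created at rate $\lambda$ at site $1$ when this site is empty, we get the TASEP($\lambda$), whose generator we call $\Omega_\lambda$.

We write $\zero$ for the empty configuration, $\tau$ for the shift $\tau\eta(x)\eqdef\eta(x+1)$, and $\moy{f}{\mu}$ for $\int f\,d\mu$. The Bernoulli product measure with density $\rho$ is $\nu^\rho$, and its current is $\varphi(\rho)\eqdef\rho(1-\rho)$. A measure $\mu$ is \emph{asymptotically product with density $\rho$} if $\tau^x\mu\to\nu^\rho$ weakly as $x\to\infty$. The \emph{upper density} of a configuration is
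\[
\bar\rho(\eta)\eqdef\limsup_{y\to\infty}\frac{\Sigma_y(\eta)}{y},\qquad\text{where }\Sigma_y(\eta)\eqdef\sum_{x=1}^y\eta(x).
\]
For $\lambda\leq1$, the measure $\nu^\lambda$ is invariant for the TASEP($\lambda$). Liggett's ergodic theorem contains the following statement.

\begin{theo}[Liggett \cite{Liggett1975}]\label{Liggett}
Start the TASEP($\lambda$) from a product measure whose marginals have a limiting density $\rho$. If $\lambda\leq\frac12$ and $\rho<1-\lambda$, the law at time $t$ converges to $\nu^\lambda$. If $\frac12\leq\lambda\leq1$ and $\rho\leq\frac12$, it converges to a stationary measure which is asymptotically product with density $\frac12$.
\end{theo}

Grosskinsky \cite[Chapter 3]{Grosskinsky} proposed to replace the Poisson source by a general mechanism acting in a box $S_R\eqdef\{1,\ldots,R\}$. Let $X_R\eqdef\{0,1\}^{S_R}$ and $D\eqdef[0,\infty)^{X_R\times X_R}$. For $d\in D$, the generator is
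\begin{equation}\label{gen}
\Omega\eqdef L+B_d,\qquad B_df(\eta)\eqdef\sum_{\xi,\xi'\in X_R}d_{\xi,\xi'}\mathbf{1}_{\eta_{|S_R}=\xi}\left[f(\xi'\cup\eta)-f(\eta)\right],
\end{equation}
where $\xi'\cup\eta$ equals $\xi'$ on $S_R$ and $\eta$ elsewhere. We denote by $S(t)$ the semi-group and by $\Ical$ the set of invariant probability measures. Let $N_t$ be the net number of particles created up to time $t$. When $\eta_0=\zero$, this is the number of particles in the system.

Sonigo \cite{Sonigo} studied attractive mechanisms, and in particular the one in which
\begin{equation}\label{model}
\text{a particle is created at site $1$ at rate }(1-\eta(1))(\lambda+\epsilon\eta(2)).
\end{equation}

\begin{theo}[Sonigo \cite{Sonigo}]\label{SonigoTh}
Consider the mechanism \eqref{model} with $\lambda,\epsilon>0$ and $\lambda+\epsilon<\frac12$, started from $\zero$. Almost surely $\lim N_t/t=\varphi(\lambda)+\varphi(\lambda)p(\lambda)\epsilon+o(\epsilon)$.
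\end{theo}

Here $p(\lambda)$ is the probability that a second class particle never leaves the TASEP($\lambda$), when it starts at site $1$ with a first class particle at site $2$ and the law $\nu^\lambda$ further right. Sonigo also conjectured that the process \eqref{gen} has a stationary measure which is asymptotically product, with the density $\rho_\infty$ that corresponds to the asymptotic flux.

We know of no later proof of this conjecture, and of no refinement of Theorem \ref{SonigoTh}. A mechanism of the type \eqref{model} is studied by mean field and numerical methods in \cite{Elo}. The analogue of the conjecture for the TASEP on $\ZZ$ with a slow bond was proved by Basu, Sarkar and Sly \cite{BSS}, through last passage percolation. The idea that a local defect acts through one number, the largest current that it lets through, is found in Bahadoran's work \cite{Bahadoran} on the hydrodynamics of blockages. For a Poisson source, Chen \cite{Chen} computed survival probabilities of a second class particle for some block initial configurations, and Bufetov and Tian \cite{BT} constructed multi-species stationary measures.

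\bigskip

We make no assumption on the rates. Define
\[
j(\mu)\eqdef\moy{c_R}{\mu}\quad\text{for }\mu\in\Ical,\qquad j_\infty=j_\infty(d)\eqdef\max_{\mu\in\Ical}j(\mu).
\]
We will see that $j_\infty\leq\frac14$. Let $\rho_\infty$ be the root of $\varphi(\rho)=j_\infty$ in $[0,\frac12]$. Our main result says that any mechanism behaves as a reservoir with density $\rho_\infty$.

\begin{theo}\label{Main}
Let $R\geq1$ and $d\in D$ be arbitrary.
\begin{itemize}
\item[(a)] If $\bar\rho(\eta_0)\leq\frac12$, in particular if $\eta_0=\zero$, then $N_t/t\to j_\infty$ almost surely.
\item[(b)] Every limit point of $\frac1t\int_0^t\delta_\zero S(s)\,ds$ as $t\to\infty$ is stationary and asymptotically product with density $\rho_\infty$.
\item[(c)] The function $j_\infty$ is continuous on $D$. It extends holomorphically to a complex neighborhood of every point of $D$ at which $j_\infty<\frac14$.
\item[(d)] Suppose that $j_\infty<\frac14$. There is $\mu_\infty\in\Ical$ such that the following holds whenever $\bar\rho(\eta_0)<1-\rho_\infty$. For every cylinder function $f$, $S(t)f(\eta_0)$ converges exponentially fast to $\moy{f}{\mu_\infty}$. Moreover $N_t/t\to j_\infty$ almost surely, and $(N_t-j_\infty t)/\sqrt t$ converges in law to a centered Gaussian variable. Its variance does not depend on $\eta_0$, and is positive if $j_\infty>0$.
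\end{itemize}
\end{theo}

Part (b) proves the conjecture. The restriction in (c) is needed, since for the TASEP($\lambda$) the flux $\varphi(\lambda\wedge\frac12)$ is not analytic at $\lambda=\frac12$. The range of densities in (d) is that of Theorem \ref{Liggett}. For the mechanism \eqref{model} we obtain:

\begin{theo}\label{Particular}
Let $0<\lambda<\frac12$. For every $\epsilon\geq0$, the process \eqref{model} started from $\zero$ converges in law to a measure which is asymptotically product with density $\rho_\infty$, and $N_t/t\to j_\infty(\lambda,\epsilon)$ almost surely. There is $\epsilon_c\in[\frac12-\lambda,\infty]$ such that $j_\infty(\lambda,\cdot)$ is analytic and strictly increasing on $[0,\epsilon_c)$, and equals $\frac14$ on $[\epsilon_c,\infty)$. Near $0$ it is the sum of a convergent power series, which begins with
\[
j_\infty(\lambda,\epsilon)=\lambda(1-\lambda)+\lambda(1-\lambda)(1-2\lambda)\,\epsilon+O(\epsilon^2).
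\]
In particular $p(\lambda)=1-2\lambda$.
\end{theo}

Proposition \ref{FirstOrder} gives the first order term for every other perturbation of a Poisson source. Three questions are left open. We do not compute $\epsilon_c$, nor prove that it is finite. When $j_\infty=\frac14$ and the mechanism is not attractive, we do not prove that $\delta_\zero S(t)$ converges. Finally, we do not treat initial densities above those in (a) and (d).

\bigskip

Section \ref{Harris} contains the construction of the process and our two tools. In section \ref{General} we prove the law of large numbers and the continuity of $j_\infty$. Section \ref{Low} deals with the case $j_\infty<\frac14$ and completes the proof of Theorem \ref{Main}. In section \ref{Perturb} we turn to perturbations of a Poisson source.

\section{The Harris construction}\label{Harris}

We use the graphical method of Harris \cite{Harris}, as in \cite[Section 2]{Sonigo}. Take independent Poisson clocks $\Ncal_x$, $x\geq1$, with rate $1$, and \emph{boundary clocks} $\Ncal_{\xi,\xi'}$ with rates $d_{\xi,\xi'}$. When $\Ncal_x$ rings, a particle at $x$ jumps if it can. When $\Ncal_{\xi,\xi'}$ rings and the box is in the state $\xi$, this state becomes $\xi'$. During a bounded time interval infinitely many clocks $\Ncal_x$ are silent, and they cut the half-line into finite blocks. This defines the process, and allows arguments by induction on the rings. Processes started from different configurations will always use the same clocks (the \emph{basic coupling}). We put $|d|\eqdef\sum|d_{\xi,\xi'}|$, and intervals of sites are intervals of integers.

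Let $J_t$ be the number of jumps from $R$ to $R+1$ up to time $t$. Since $|N_t-J_t|\leq R$, we work with $J_t$. It is at most the number of rings of $\Ncal_R$, and $J_t-\int_0^tc_R(\eta_s)ds$ is a martingale with variance at most $t$. Hence, almost surely,
\begin{equation}\label{comp}
J_t=\int_0^tc_R(\eta_s)\,ds+o(t).
\end{equation}

\subsection{Heights and capacity}

For $x\geq R$, define the \emph{height} $H_t(x)\eqdef J_t-\sum_{R<y\leq x}\eta_t(y)$. It is non-decreasing in $t$, and $H_t(R)=J_t$. For $x>R$, a ring of $\Ncal_x$ acts by
\begin{equation}\label{rule}
H(x)\longleftarrow\min\{H(x-1),H(x+1)+1\}.
\end{equation}
This rule is monotone, and it commutes with minima and with the addition of constants. These properties underlie Sepp\"al\"ainen's variational coupling \cite{Seppalainen}. A ring of $\Ncal_R$ replaces $H(R)$ by $H(R+1)+1$ if site $R$ is occupied, and does nothing otherwise.

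The \emph{saturated} dynamics is obtained by treating site $R$ as always occupied. It is a TASEP($1$) on the sites $x>R$, it does not use the boundary clocks, and it is monotone in the heights. Given $\eta$ with initial height $H_0$, and $n\geq R$, let $\bar H^n_t$ be the saturated evolution of
\[
\bar H^n_0(x)\eqdef H_0(x\vee n)+(n-x)^+ .
\]
In words, we fill the sites of $(R,n]$ and keep the heights on $[n,\infty)$. Define the \emph{capacities} $C^n_t(\eta)\eqdef\bar H^n_t(R)$ and $C_t(\eta)\eqdef C^R_t(\eta)$. Let $Z_n(\eta)$ be the number of holes of $\eta$ in $(R,n]$. By monotonicity,
\begin{gather}
J_t\leq C_t(\eta)\leq C^n_t(\eta),\qquad C^n_t(\eta)\geq C^n_0(\eta)=Z_n(\eta),\label{cap1}\\
C^n_t(\eta')\geq C^n_t(\eta)-k\quad\text{if the initial heights satisfy }H_0'\geq H_0-k.\label{cap2}
\end{gather}
Note also that $C_t(\eta)$ is at most the number of holes of $\eta$.

The next lemma says that the box does not feel the initial configuration beyond $n$, as long as its output stays below the capacity.

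\begin{lemm}\label{Shield}
Let $R<m\leq n$, and let $\eta$ and $\eta'$ agree on $[1,n]$. Suppose that
\begin{equation}\label{hypshield}
J_s+m-R<\min\{C^n_s(\eta),C^n_s(\eta')\}
\end{equation}
for all $s\leq t$, where $J$ refers to the process started from $\eta$. Then $\eta_s=\eta'_s$ on $[1,m]$ and $J_s=J'_s$ for all $s\leq t$.
\end{lemm}

\begin{proof}
We show by induction on the rings that
\begin{itemize}
\item[(i)] $\eta_s=\eta_s'$ on $S_R$, and $J_s=J_s'$;
\item[(ii)] $H_s\geq\min\{H'_s,\bar H^n_s\}$ and $H'_s\geq\min\{H_s,\bar H'^{\,n}_s\}$.
\end{itemize}
Both hold at time $0$, because $H_0=H_0'$ on $[R,n]$, while $H_0=\bar H^n_0$ and $H'_0=\bar H'^{\,n}_0$ on $[n,\infty)$. Suppose that they hold at a time $s\leq t$. For $R\leq x\leq m$,
\[
\bar H^n_s(x)\geq C^n_s(\eta)-(m-R)>J_s\geq H_s(x),
\]
so (ii) forces $H_s(x)\geq H'_s(x)$. The reverse inequality follows in the same way. Thus $\eta_s=\eta'_s$ on $[1,m]$. Since $m>R$, the next ring preserves (i). It then preserves (ii) at $x=R$ by (i), and at $x>R$ because \eqref{rule} is monotone and commutes with minima.
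\end{proof}

\subsection{Some estimates about the flux}

Fix $r\in(0,1)$. Let $\zeta$ be an auxiliary configuration with law $\nu^{1-r}$, and write $\mathsf P$ and $\mathsf E$ for probability and expectation over $\zeta$. For $\omega\in X$, put
\[
W(\omega)\eqdef\sup_{y\geq0}\left(\Sigma_y(\omega)-\Sigma_y(\zeta)\right),\qquad Q(\omega)\eqdef\mathsf P[W(\omega)=0].
\]
Functionals of this kind occur in the two-line representation of the stationary measure of the open TASEP \cite{BZ}, and the proof below is the cancellation behind the matrix ansatz of \cite{DEHP}. We use them as test functions. A configuration is \emph{finite} if it has finitely many particles.

\begin{lemm}\label{Algebra}
Let $F(\omega)\eqdef\mathsf E[\phi(W(\omega))]$, where $\phi$ is any function. For finite $\omega$,
\[
LF(\omega)=(r-\omega(1))\left(F(\omega)-F(\tau\omega)\right).
\]
\end{lemm}

\begin{proof}
Let $F_x$ be the value of $F$ at the configuration obtained from $\omega$ by deleting site $x$ and shifting the later sites to the left. We claim that
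\begin{equation}\label{DEHP}
F(\omega)=rF_x+(1-r)F_{x+1}\qquad\text{if }(\omega(x),\omega(x+1))=(0,1).
\end{equation}
Indeed, the step of the walk $\Sigma_y(\omega)-\Sigma_y(\zeta)$ at $x$ is then non-positive. So the supremum does not change if the steps at $x$ and $x+1$ are merged. The merged step $1-\zeta(x)-\zeta(x+1)$ has the law of $b-\zeta(x)$, where $b$ is an independent Bernoulli variable with mean $r$. This is \eqref{DEHP}. It follows that, for all $x$,
\[
c_x(\omega)\left[F(\omega_{x,x+1})-F(\omega)\right]=(r-\omega(x))(F(\omega)-F_x)-(r-\omega(x+1))(F(\omega)-F_{x+1}).
\]
For the pairs $00$ and $11$, both sides vanish because $F_x=F_{x+1}$. For $01$, this is \eqref{DEHP}. For $10$, it is \eqref{DEHP} applied to $\omega_{x,x+1}$. Sum over $x$, noting that $F_1=F(\tau\omega)$ and that $F_x=F(\omega)$ for large $x$.
\end{proof}

For $\theta>0$, define
\[
\Phi(\omega)\eqdef\mathsf E\big[e^{\theta W(\omega)}\big]\geq1,\qquad q\eqdef r+(1-r)e^{-\theta}<1,\qquad\kappa\eqdef r(1-q)=\varphi(r)(1-e^{-\theta}).
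\]
The function $\Phi$ is non-decreasing and lower semi-continuous. Write $0\omega$ and $1\omega$ for $\omega$ preceded by a hole or by a particle. Conditioning on the first step of the walk gives
\begin{equation}\label{step}
\Phi(1\omega)=qe^\theta\Phi(\omega),\qquad\Phi(0\omega)=q\Phi(\omega)+(1-q)Q(\omega)\leq\Phi(\omega).
\end{equation}
By Jensen's inequality, and by bounding the supremum by a sum,
\begin{equation}\label{finite}
\sup_y e^{\theta(\Sigma_y(\omega)-(1-r)y)}\leq\Phi(\omega)\leq\sum_yq^ye^{\theta\Sigma_y(\omega)}.
\end{equation}
Since $\log q=-(1-r)\theta+O(\theta^2)$, we see that if $\bar\rho(\omega)<1-r$, then $\Phi(\omega)<\infty$ for all small $\theta$.

\begin{lemm}\label{Estimates}
For all $d\in D$, all initial configurations $\eta$ and all $t\geq0$:
\begin{itemize}
\item[(i)] $\EE\left[\Phi(\tau^R\eta_t)e^{-\theta J_t}\right]\leq e^{-\kappa t}\Phi(\tau^R\eta)+1$;
\item[(ii)] if $n\geq R$ and $\eta$ has no particle in $(R,n]$, then $\EE\left[e^{-\theta C^n_t(\eta)}\right]\leq e^{-\kappa t}q^{n-R}\Phi(\tau^n\eta)$;
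\item[(iii)] if $d=0$, then $\EE[\Phi(\eta_t)]\leq e^{-\kappa t}\Phi(\eta)+1$.
\end{itemize}
\end{lemm}

\begin{proof}
Consider a TASEP $\omega_t$ on a half-line, with finite initial configuration, in which particles enter the first site, when it is empty, at an adapted rate $b_t\in\{0,1\}$. Let $I_t$ count the entries and let $Y_t\eqdef\Phi(\omega_t)e^{-\theta I_t}$. This process is bounded, and its jump rate is integrable. We compute its drift, divided by $e^{-\theta I_t}$, from Lemma \ref{Algebra} and \eqref{step}. In the state $1\omega$ it equals
\[
-(1-r)(qe^\theta-1)\Phi(\omega)=-\kappa e^\theta\Phi(\omega)\leq-\kappa\Phi(1\omega).
\]
In the state $0\omega$ it equals
\begin{align*}
r\left(\Phi(0\omega)-\Phi(\omega)\right)+b\left(e^{-\theta}\Phi(1\omega)-\Phi(0\omega)\right)&=-\kappa\Phi(\omega)+(r-b)(1-q)Q(\omega)\\
&\leq-\kappa\Phi(0\omega)+\kappa(1-b).
\end{align*}
Hence $\EE[Y_t]\leq e^{-\kappa t}Y_0+1$, and the last term can be dropped if $b\equiv1$.

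Taking $\omega_t=\tau^R\eta_t$ and $b_t=\eta_t(R)$ gives (i). Taking $\omega_t=\eta_t$ and $b\equiv0$ gives (iii). For (ii), take $b\equiv1$, and let $\omega_0$ be $\tau^n\eta$ preceded by $n-R$ particles. Then $C^n_t(\eta)=n-R+I_t$ and $\Phi(\omega_0)=(qe^\theta)^{n-R}\Phi(\tau^n\eta)$.

If $\eta$ is not finite, remove its particles beyond $k$ and let $k\to\infty$. The processes converge locally, so Fatou's lemma and the lower semi-continuity of $\Phi$ give the result.
\end{proof}

\begin{coro}\label{Quarter}
If $\bar\rho(\eta)\leq\frac12$, then $\liminf C_t(\eta)/t\geq\frac14$ almost surely.
\end{coro}

\begin{proof}
Let $r<\frac12$ and $a<\varphi(r)$. For small $\theta$ we have $\Phi(\tau^R\eta)<\infty$ and $\kappa>\theta a$. By (ii) with $n=R$, the probabilities $\PP[C_k(\eta)\leq ak]$ are summable over the integers $k$. Apply the Borel--Cantelli lemma, use that $C_t$ is non-decreasing, and let $a\uparrow\frac14$.
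\end{proof}

\section{The general case}\label{General}

We use three classical facts.
\begin{itemize}
\item[(F1)] Every invariant measure of the TASEP on $\ZZ$ is a mixture of the measures $\nu^a$, $a\in[0,1]$, and of the Dirac masses at the blocked configurations $\mathbf 1_{[n,\infty)}$, $n\in\ZZ$ \cite{Liggett1976}.
\item[(F2)] A translation invariant stationary measure for the basic coupling of two TASEPs on $\ZZ$ is carried by ordered pairs \cite[Section VIII.3]{Liggett1985}.
\item[(F3)] For a Feller process on a compact metric space, every invariant measure is a mixture of extremal ones, and these are ergodic in time \cite[Theorem B52]{Liggett1999}.
\end{itemize}
In particular $j_\infty$ is attained by an ergodic measure. By \eqref{comp}, $J_t/t\to j(\mu)$ almost surely when the process starts from an ergodic measure $\mu$.

\subsection{The stationary current}

\begin{lemm}\label{Current}
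Let $\mu\in\Ical$. Then $\moy{c_x}{\mu}=j(\mu)$ for all $x\geq R$. We have $j(\mu)\leq\frac14$, and equality implies that $\mu$ is asymptotically product with density $\frac12$. Moreover,
\[
\limsup_{T\to\infty}\frac1T\sup_{\eta\in X}\EE_\eta[J_T]\leq j_\infty.
\]
\end{lemm}

\begin{proof}
For $x>R$, the generator applied to $\eta(x)$ gives $c_{x-1}-c_x$, whence the first claim. Extend configurations by $0$ to $\ZZ$. Since $\Omega=L$ on functions supported outside $S_R$, every limit point of $\tau^x\mu$ is invariant for the TASEP on $\ZZ$ (as in \cite[Section 3.2]{Sonigo}). Its current is $j(\mu)$. By (F1) this current is at most $\frac14$, with equality only for $\nu^{1/2}$. Finally, for any configurations $\eta^T$, the limit points of $\frac1T\int_0^T\delta_{\eta^T}S(s)ds$ are invariant, and $\EE_\eta[J_T]=\int_0^TS(s)c_R(\eta)ds$.
\end{proof}

The following proposition replaces attractivity. It says that a stationary state which leaves some capacity unused carries the largest possible current.

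\begin{prop}\label{Rigid}
Let $\mu\in\Ical$ be ergodic. If $\PP_\mu\left[\liminf C_t(\eta_0)/t>j(\mu)\right]>0$, then $j(\mu)=j_\infty$.
\end{prop}

\begin{proof}
Put $j\eqdef j(\mu)$ and suppose that $j<j_\infty$. We start with a remark. If some flux satisfies $J_t/t\to j$ and some configuration $\eta$ satisfies $\liminf C_t(\eta)/t>j$, then
\begin{equation}\label{margin}
\inf_{t\geq0}\left(C^n_t(\eta)-J_t\right)\longrightarrow\infty\quad\text{as }n\to\infty.
\end{equation}
Indeed, $\eta$ has infinitely many holes, $C_t(\eta)-J_t\to\infty$, and $C^n_t\geq\max\{C_t,Z_n\}$ by \eqref{cap1}.

\emph{Step 1: a finite configuration with flux $j$.} By \eqref{margin}, there is $n>R$ such that, with positive $\PP_\mu$-probability, $J_t/t\to j$ and $J_t+1<C^n_t(\eta_0)$ for all $t$. Removing the particles beyond $n$ raises the initial heights. On this event it does not change $J$, by \eqref{cap2} and Lemma \ref{Shield} with $m=R+1$. So there is a configuration $\omega$ supported in $[1,n]$ such that
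\[
\mu\{\eta=\omega\text{ on }[1,n]\}>0\qquad\text{and}\qquad\PP_\omega[J_t/t\to j]>0.
\]

\emph{Step 2: $\omega$ can be built from the empty pattern.} Call a \emph{move} a jump inside $[1,n]$, the exit of a particle from site $n$, or a boundary transition with positive rate. Consider the set of configurations whose pattern on $[1,n]$ can be obtained from the empty pattern by moves. The process never leaves this set. It enters it with positive probability from any configuration with infinitely many holes, since bulk jumps alone can empty $[1,n]$. Hence the set has positive $\mu$-measure, and by ergodicity it has full measure. Thus $\omega$ is obtained from the empty pattern by a finite number $k$ of moves. Put $K\eqdef R+k$.

\emph{Step 3: the contradiction.} Since $j_\infty$ is attained by an ergodic measure, there is a configuration $\eta^*$ from which $J_t/t\to j_\infty$ almost surely. Let $H_0^*$ be its initial height. By \eqref{cap1}, $\liminf C_t(\eta^*)/t>j$ almost surely. Let $J^\omega$ be the flux of the process started from $\omega$. By \eqref{margin}, there is $n'\geq n$ such that the event
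\[
E\eqdef\left\{J^\omega_t/t\to j,\text{ and }J^\omega_t+1+K<C^{n'}_t(\eta^*)\text{ for all }t\right\}
\]
has positive probability. Call a configuration \emph{good} if it agrees with $\omega$ on $[1,n']$ and its initial height is at least $H_0^*-K$. The configuration $\omega$ is good, because it has at most $k$ particles beyond $R$. By \eqref{cap2} and Lemma \ref{Shield}, on $E$ every good configuration has the flux $J^\omega$.

It remains to reach a good configuration from $\eta^*$. Choose $n''$ such that $\eta^*$ has $n'+k$ holes in $[1,n'']$. With positive probability, during the time interval $[0,1]$ the clock $\Ncal_{n''}$ is silent, and the rings of the boundary clocks and of $\Ncal_1,\ldots,\Ncal_{n''-1}$ do exactly the following. They first empty $[1,n'+k]$ by bulk jumps. They then perform the $k$ moves, and carry each particle which leaves $[1,n]$ to the rightmost empty site of $(n',n'+k]$. On this event $\eta_1=\omega$ on $[1,n']$ and $J_1\leq K$. Seen as an initial configuration, $\eta_1$ has the height $H_1-J_1\geq H_0^*-K$, so it is good. The Markov property gives $\PP_{\eta^*}[J_t/t\to j]>0$, contrary to the choice of $\eta^*$.
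\end{proof}

\subsection{A strong law of large numbers}

Let $\bar\eta_t$ denote a saturated process on the sites $x>R$. The pair $(\eta_t,\bar\eta_t)$ is a Feller process, and it preserves the relation $\eta\leq\bar\eta$ on $(R,\infty)$. Let $\mathcal J(d)$ be the set of its invariant measures $\pi$ which are carried by this relation and satisfy $\pi\{\bar\eta(R+1)=0\}\geq\frac14$.

\begin{lemm}\label{Pair}
Every $\pi\in\mathcal J(d)$ satisfies $\moy{c_R(\eta)}{\pi}=j_\infty(d)$.
\end{lemm}

\begin{proof}
For an invariant measure, the probability that $\bar\eta(R+1)=0$ is the stationary current of a TASEP($1$). It is at most $\frac14$ by Lemma \ref{Current}. So it equals $\frac14$ for almost every ergodic component of $\pi$, and we may assume that $\pi$ is ergodic. Then $C_t(\bar\eta_0)/t\to\frac14$ almost surely, and $C_t(\eta_0)\geq C_t(\bar\eta_0)$ by \eqref{cap2}. The first marginal $\mu$ of $\pi$ is ergodic. If $j(\mu)<\frac14$, then $j(\mu)=j_\infty$ by Proposition \ref{Rigid}. If $j(\mu)=\frac14$, the same conclusion holds because $j_\infty\leq\frac14$.
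\end{proof}

\begin{prop}\label{LLN}
Theorem \ref{Main}(a) holds, and $j_\infty$ is continuous on $D$. Theorem \ref{Main}(b) holds when $j_\infty=\frac14$.
\end{prop}

\begin{proof}
Let $\bar\rho(\eta_0)\leq\frac12$, let $\bar\eta_0=\eta_0$ on $(R,\infty)$, and put $\pi_t\eqdef\frac1t\int_0^t\delta_{(\eta_s,\bar\eta_s)}ds$. The Dynkin martingale of a cylinder function has bounded jumps at a bounded rate, so it is almost surely $o(t)$. Applying this to the countably many indicators of cylinders, we see that almost surely every limit point of $\pi_t$ is invariant. As in \eqref{comp}, $C_t(\eta_0)/t=\pi_t\{\bar\eta(R+1)=0\}+o(1)$. By Corollary \ref{Quarter}, every limit point therefore lies in $\mathcal J(d)$. Lemma \ref{Pair} and \eqref{comp} give $J_t/t\to j_\infty$.

In particular $\mathcal J(d)$ is not empty. If $d_k\to d$ and $\pi^k\in\mathcal J(d_k)$, then every limit point of $\pi^k$ lies in $\mathcal J(d)$. Lemma \ref{Pair} gives $j_\infty(d_k)\to j_\infty(d)$.

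Finally, $J_t/t$ is uniformly integrable for $t\geq1$, so $\EE_\zero[J_t]/t\to j_\infty$. The limit points in (b) are thus invariant with current $j_\infty$. If $j_\infty=\frac14$, Lemma \ref{Current} applies.
\end{proof}

\section{The low density case}\label{Low}

In this section we fix $d^0\in D$ with $j_\infty(d^0)<\frac14$, and $r\in(0,1)$ with $\varphi(r)>j_\infty(d^0)$. We put
\[
V(\eta)\eqdef\Phi(\tau^R\eta)^{1/4}.
\]
The letter $K$ denotes finite constants which may change from line to line. All constants may depend on $d^0$, $r$ and $\theta$, but they are uniform for $d$ near $d^0$.

\subsection{The stationary measure}

\begin{lemm}\label{Lyapunov}
There is a bounded neighborhood $U$ of $d^0$ in $D$ with the following property. For every small enough $\theta>0$, there is $\gamma>0$ such that, for all $d\in U$, $\eta\in X$ and $t\geq0$,
\begin{gather}
\EE_\eta\left[e^{\theta J_t}\right]\leq Ke^{(\kappa-2\gamma)t},\label{expJ}\\
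\EE_\eta\left[V(\eta_t)^2\right]\leq K\left(e^{-\gamma t}V(\eta)^2+1\right).\label{drift}
\end{gather}
\end{lemm}

\begin{proof}
Choose $j_\infty(d^0)<j'<j''<\varphi(r)$. By Lemma \ref{Current}, there is $T$ such that $\sup_\eta\EE_\eta[J_T]<j'T$ at $d^0$. The clocks for $d$ and $d^0$ can be made to coincide on $[0,T]$ outside an event of probability $|d-d^0|T$. So $\EE_\eta[J_T]=\int_0^TS(s)c_R(\eta)ds$ changes by at most $|d-d^0|T^2$, and the inequality persists in a neighborhood $U$. Since $J_T$ is dominated by a Poisson variable, for small $\theta$ we have
\[
\EE_\eta\left[e^{\theta J_T}\right]\leq1+\theta j'T+O(\theta^2)\leq e^{\theta j''T},
\]
uniformly in $\eta$ and $d\in U$. For small $\theta$ we also have $2\gamma\eqdef\kappa-\theta j''>0$. The Markov property gives \eqref{expJ}.

By the Cauchy--Schwarz inequality, Lemma \ref{Estimates}(i) and \eqref{expJ},
\[
\EE_\eta\left[V(\eta_t)^2\right]\leq\EE_\eta\left[V(\eta_t)^4e^{-\theta J_t}\right]^{1/2}\EE_\eta\left[e^{\theta J_t}\right]^{1/2}\leq K\left(e^{-\gamma t}V(\eta)^2+e^{\kappa t/2}\right).
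\]
Fix $t_0>0$ with $Ke^{-\gamma t_0}\leq e^{-\gamma t_0/2}$, and iterate this inequality over intervals of length $t_0$. This gives \eqref{drift} after replacing $\gamma$ by $\gamma/2$.
\end{proof}

From now on $\theta$ is as in Lemma \ref{Lyapunov}.

\begin{prop}\label{Coupling}
For every $m>R$ there are $\alpha>0$ and $K$ such that, for all $d\in U$ and all initial configurations $\eta,\eta'$,
\[
\PP\left[\eta_s=\eta'_s\text{ on }[1,m]\text{ for all }s\geq t\right]\geq1-Ke^{-\alpha t}\left(V(\eta)+V(\eta')\right).
\]
\end{prop}

\begin{proof}
Write $z_t\eqdef(\eta_t,\eta'_t)$ and $u(z)\eqdef V(\eta)+V(\eta')$. We may assume that $u(z_0)<\infty$. For $n\geq m$, let $G_n$ be the set of configurations $\eta$ which are empty on $[1,n]$ and satisfy $\Phi(\tau^n\eta)\leq2$. By \eqref{step}, $V\leq2$ on $G_n$.

\emph{Step 1: starting from $G_n^2$.} Let $z_0\in G_n^2$. Let $\ell$ be the first positive integer such that \eqref{hypshield} fails at some time in $[0,\ell]$, with $\ell=\infty$ if it never fails. If $\ell=k+1$, then $J_{k+1}+m$ is at least one of $C^n_k(\eta)$ and $C^n_k(\eta')$. Apply Markov's inequality to $\exp(\frac\theta2(J_{k+1}-C^n_k))$, and then the Cauchy--Schwarz inequality, \eqref{expJ} and Lemma \ref{Estimates}(ii). This gives
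\[
\PP[\ell=k+1]\leq Kq^{n/2}e^{-\gamma k},
\]
with $K$ independent of $n$. By \eqref{drift}, $\EE[u(z_{k+1})^2]\leq K$. Using the Cauchy--Schwarz inequality again and summing over $k$, we can fix $n$ so large that
\begin{equation}\label{half}
\EE\left[e^{\gamma\ell/4}\left(u(z_\ell)+1\right);\ \ell<\infty\right]\leq\tfrac12\qquad\text{for all }z_0\in G_n^2.
\end{equation}

\emph{Step 2: reaching $G_n^2$.} By \eqref{drift} and Jensen's inequality, there is $K_0\geq1$ such that $\EE[u(z_T)]\leq\frac12u(z_0)+K_0$ for all large $T$ and all $z_0$. Considering only the event that $\zeta=0$ on $[1,n]$, we find
\[
\Phi(\eta)-1\geq r^n\left(e^{\theta\Sigma_n(\eta)}\Phi(\tau^n\eta)-1\right)\geq r^n\min\{1,e^\theta-1\}\qquad\text{for }\eta\notin G_n.
\]
With probability $e^{-|d|T}$, no boundary clock rings during $[0,T]$. Given this event, Lemma \ref{Estimates}(iii) applies. Since $\Phi(\eta)\leq e^{\theta R}V(\eta)^4$, Markov's inequality bounds the conditional probability that $\eta_T\notin G_n$ by $Ke^{-\kappa T}V(\eta_0)^4$. Hence we can fix a large $T$ and $p\in(0,1)$ such that $\PP[z_T\in G_n^2]\geq p$ whenever $u(z_0)\leq4K_0$.

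\emph{Step 3: repeated attempts.} An attempt consists in running the pair for a time $T$ and then, if it is in $G_n^2$, for the further time $\ell$ of Step 1. Let $\sigma\in[T,\infty]$ be its duration. Following \cite{HM}, we add a constant $A\eqdef4K_0/p$ to $u$. For $0<\alpha\leq\gamma/4$, \eqref{half} gives
\[
\EE\left[e^{\alpha\sigma}\left(u(z_\sigma)+A\right);\ \sigma<\infty\right]\leq e^{\alpha T}\left(\tfrac12u(z_0)+K_0+A-\tfrac A2\PP[z_T\in G_n^2]\right).
\]
The last bracket is at most $\frac34u(z_0)+A$ if $u(z_0)\geq4K_0$, and at most $\frac12u(z_0)+A-K_0$ otherwise. In both cases it is at most $\beta(u(z_0)+A)$, where $\beta\eqdef1-K_0/(4K_0+A)$. Choose $\alpha$ so small that $\beta e^{\alpha T}<1$.

Start a new attempt whenever one ends, and let $0=\sigma_0<\sigma_1<\cdots$ be the starting times. By the strong Markov property,
\[
\sum_{k\geq0}\EE\left[e^{\alpha\sigma_k};\ \sigma_k<\infty\right]\leq\frac{u(z_0)+A}{1-\beta e^{\alpha T}}\leq Ku(z_0).
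\]
So almost surely some attempt never ends, and its starting time $\sigma_*$ satisfies $\EE[e^{\alpha\sigma_*}]\leq Ku(z_0)$. By Lemma \ref{Shield}, the two processes agree on $[1,m]$ at all times after $\sigma_*+T$.
\end{proof}

\begin{coro}\label{Converge}
For $d\in U$, $\delta_\zero S(t)$ converges to an ergodic measure $\mu_\infty\in\Ical$, with $j(\mu_\infty)=j_\infty$ and $\moy{V^2}{\mu_\infty}\leq K$. For every cylinder function $f$ there are $\alpha>0$ and $K$ such that
\begin{equation}\label{mixing}
\left|S(t)f(\eta)-\moy{f}{\mu_\infty}\right|\leq Ke^{-\alpha t}V(\eta)\qquad\text{for all }d\in U,\ \eta\in X,\ t\geq0.
\end{equation}
At $d=d^0$, we have $\bar\rho\leq\rho_\infty$ almost surely under $\mu_\infty$.
\end{coro}

\begin{proof}
Apply Proposition \ref{Coupling} with $\eta=\zero$ and with $\eta'$ distributed as $\delta_\zero S(s)$. By \eqref{drift}, $|S(t+s)f(\zero)-S(t)f(\zero)|\leq Ke^{-\alpha t}$ for all $s$. So $\delta_\zero S(t)$ converges, and its limit is invariant. Proposition \ref{Coupling} with $\eta'=\zero$ then gives \eqref{mixing}. The bound on $\moy{V^2}{\mu_\infty}$ follows from \eqref{drift} and lower semi-continuity. Together with \eqref{mixing} it shows that $\mu_\infty$ is ergodic. Its current is $j_\infty$ by Proposition \ref{LLN}.

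The measure $\mu_\infty$ does not depend on $r$ or $\theta$. Since $V<\infty$ almost surely, \eqref{finite} gives $\bar\rho\leq1-r$ almost surely. At $d=d^0$ we may take any $r\in(\rho_\infty,1-\rho_\infty)$. Let $r\uparrow1-\rho_\infty$.
\end{proof}

\subsection{Asymptotic measures}

We first identify the spatial averages of $\mu_\infty$. To remove the averaging, we use the monotonicity of the flux of discrepancies, a device which goes back to \cite{Liggett1976} and \cite{Rezakhanlou}.

\begin{prop}\label{Asymptotic}
If $j_\infty<\frac14$, then $\mu_\infty$ is asymptotically product with density $\rho_\infty$.
\end{prop}

\begin{proof}
Write $\mu\eqdef\mu_\infty$ and $\rho\eqdef\rho_\infty$, and extend configurations by $0$ to $\ZZ$. A limit point of $\frac1y\sum_{x=1}^y\tau^x\mu$ is translation invariant and stationary for the TASEP on $\ZZ$. By (F1) it has the form $\int\nu^a\sigma(da)$. We have $\int\varphi\,d\sigma=\varphi(\rho)$ by Lemma \ref{Current}, and $\int a\,\sigma(da)\leq\rho$ by Corollary \ref{Converge} and Fatou's lemma. Since $\varphi(a)-\varphi(\rho)=(1-2\rho)(a-\rho)-(a-\rho)^2$, it follows that $\int(a-\rho)^2\sigma(da)\leq0$. Hence
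\begin{equation}\label{cesaro}
\frac1y\sum_{x=1}^y\tau^x\mu\longrightarrow\nu^\rho.
\end{equation}

Fix $b\in[\rho,\frac12]$. Let $\chi_t$ be a TASEP($b$) which uses the same clocks $\Ncal_x$ and an independent source. Averaging in time the evolution of $\mu\otimes\nu^b$, we get an invariant measure $\pi$ for $(\eta_t,\chi_t)$ with marginals $\mu$ and $\nu^b$. Put $\Delta_x\eqdef(\eta(x)-\chi(x))^+$, and let $g_x(\eta,\chi)$ be the amount by which a ring of $\Ncal_x$ would decrease $\Delta_x$. Such a ring does not increase $\Delta_x+\Delta_{x+1}$. So for $x>R$, the stationarity of $\Delta_x$ gives $\moy{g_x}{\pi}\leq\moy{g_{x-1}}{\pi}$. Let $g_\infty$ be the limit of this bounded monotone sequence.

Consider now a translation invariant stationary measure $\tilde\pi$ for the coupled process on $\ZZ$, with marginals $\int\nu^a\sigma(da)$ and $\nu^b$. We claim that
\begin{equation}\label{kruzhkov}
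\moy{g_0}{\tilde\pi}=\int_{(b,1]}\left(\varphi(a)-\varphi(b)\right)\sigma(da).
\end{equation}
By (F2), the pair is almost surely ordered. If $\eta\leq\chi$, then $g_x=0$ for all $x$. If $\eta\geq\chi$, then $g_x=c_x(\eta)-c_x(\chi)$, whose spatial average is $\varphi(a)-\varphi(b)$, where $a$ is the density of $\eta$. The first case holds when $a<b$ and the second when $a>b$. When $a=b$ the average is $0$ in both cases. Taking expectations proves \eqref{kruzhkov}.

Apply \eqref{kruzhkov} to a limit point of $\frac1y\sum_{x=1}^y\tau^x\pi$. By \eqref{cesaro} we have $\sigma=\delta_\rho$, so $g_\infty=0$.

Finally, let $\tilde\mu=\lim\tau^{x_k}\mu$ with $x_k\to\infty$. By (F1), $\tilde\mu$ is the sum of a measure $\int\nu^a\sigma_0(da)$ and of a measure of mass $w$ on the blocked configurations. Along a subsequence, $\tau^{x_k}\pi$ converges to a stationary measure $\pi'$ for the coupled process on $\ZZ$, and $\moy{g_x}{\pi'}=0$ for all $x$. Apply \eqref{kruzhkov} to a limit point of $\frac1y\sum_{x=1}^y\tau^x\pi'$. Its first marginal corresponds to $\sigma=\sigma_0+w\delta_1$. Therefore
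\[
\int_{(b,1]}\left(\varphi(a)-\varphi(b)\right)\sigma(da)=0\qquad\text{for all }b\in[\rho,\tfrac12].
\]
The choice $b=\frac12$ shows that $\sigma((\frac12,1])=0$, and in particular that $w=0$. The choice $b=\rho$ then shows that $\sigma$ is carried by $[0,\rho]$. Since $\int\varphi\,d\sigma=\varphi(\rho)$, we get $\sigma=\delta_\rho$ and $\tilde\mu=\nu^\rho$.
\end{proof}

\subsection{Analyticity and fluctuations}

\begin{prop}\label{Analytic}
For every cylinder function $f$, the map $d\mapsto\moy{f}{\mu_\infty}$ extends holomorphically to a complex neighborhood of $d^0$.
\end{prop}

\begin{proof}
The operator $B_d$ is linear in $d$, and its norm on $C(X)$ is at most $2|d|$, also for complex $d$. By the Dyson expansion around the semi-group of $L$, $S(t)f(\zero)$ is an entire function of $d$, bounded by $\|f\|_\infty e^{2|d|t}$. Put $f_k(d)\eqdef S(k+1)f(\zero)-S(k)f(\zero)$.

Let $I\subset U$ be a product of non-degenerate compact intervals which is a neighborhood of $d^0$ in $D$. Write $d=d(w)$, each coordinate $d_i$ being an affine function of $w_i+w_i^{-1}$, in such a way that the torus $\{|w_i|=1\text{ for all }i\}$ is mapped onto $I$. On this torus $|f_k|\leq Ke^{-\alpha k}$, by \eqref{mixing}. On the torus of radius $2$ we have $|f_k|\leq Ke^{Kk}$. For $w$ in the unit torus, apply Hadamard's three circles theorem to $z\mapsto f_k(d(zw))$ on $1\leq|z|\leq2$. We get a radius $s>1$, independent of $k$ and $w$, such that $|f_k|\leq Ke^{-\alpha k/2}$ on the torus of radius $s$.

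The image of this torus is a product of ellipses which surround the sides of $I$. By the maximum principle, the bound holds on the product of their interiors. The series $f(\zero)+\sum_{k\geq0}f_k(d)$ converges uniformly there, and on $I$ its sum is $\moy{f}{\mu_\infty}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Parts (a) and (b) follow from Propositions \ref{LLN} and \ref{Asymptotic} and Corollary \ref{Converge}. Part (c) follows from Proposition \ref{LLN} and from Proposition \ref{Analytic} with $f=c_R$.

For (d), take $d^0=d$. Choose $r\in(\rho_\infty,\frac12]$ with $\bar\rho(\eta_0)<1-r$, and then $\theta$ so small that $V(\eta_0)<\infty$. The exponential convergence is \eqref{mixing}. By Proposition \ref{Coupling}, the flux of the process started from $\eta_0$ and that of a process started from $\mu_\infty$ eventually differ by a constant. So it is enough to prove the two limit theorems under $\PP_{\mu_\infty}$, where the law of large numbers holds by ergodicity.

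Put $v(\eta)\eqdef\int_0^\infty(S(t)c_R(\eta)-j_\infty)dt$. By \eqref{mixing} we have $|v|\leq KV$, so $v\in L^2(\mu_\infty)$. The process
\[
\mathcal M_t\eqdef J_t-j_\infty t+v(\eta_t)-v(\eta_0)
\]
is a square integrable martingale with stationary ergodic increments. By the central limit theorem for such martingales \cite{Billingsley}, $\mathcal M_t/\sqrt t$ converges in law to a centered Gaussian variable with variance $\EE[\mathcal M_1^2]$. The same then holds for $(J_t-j_\infty t)/\sqrt t$.

Suppose that this variance is $0$. Then there is $\eta$ with $V(\eta)<\infty$ such that, $\PP_\eta$-almost surely, $\mathcal M_T=0$ for all integers $T$. With positive probability no boundary clock rings during $[0,T]$. On this event $J_T\leq R$, and $V(\eta_T)\leq e^{\theta R/4}V(\eta)$ because $H_T\geq H_0$. Hence $j_\infty T\leq R+KV(\eta)$ for all $T$, which forces $j_\infty=0$.
\end{proof}

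\section{Perturbations of a Poisson source}\label{Perturb}

Fix $0<\lambda<\frac12$, and let $d^\lambda\in D$ be the rates of the TASEP($\lambda$), seen as a mechanism of range $R$. Since $\nu^\lambda$ is invariant, parts (a) and (d) of Theorem \ref{Main} show that $j_\infty(d^\lambda)=\varphi(\lambda)<\frac14$ and that $\mu_\infty=\nu^\lambda$ at $d^\lambda$. In this section $W$ and $Q$ are defined with $r=\lambda$, so that $\zeta$ has the law $\nu^{1-\lambda}$.

\subsection{The asymptotic flux at the first order}

Let $\Gamma$ be independent of $\zeta$, with $\mathsf P[\Gamma\geq k]=(\lambda/(1-\lambda))^{2k}$ for $k\geq0$. For $\xi\in X_R$, define
\[
w(\xi)\eqdef\Sigma_R(\xi)-\mathsf E\left[\max\left\{\max_{0\leq y\leq R}\left(\Sigma_y(\xi)-\Sigma_y(\zeta)\right),\ \Sigma_R(\xi)-\Sigma_R(\zeta)+\Gamma\right\}\right].
\]

\begin{prop}\label{FirstOrder}
Let $d'\in\RR^{X_R\times X_R}$ be such that $d^\lambda+\epsilon d'\in D$ for small $\epsilon\geq0$. Then, as $\epsilon\downarrow0$,
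\[
j_\infty(d^\lambda+\epsilon d')=\varphi(\lambda)+\epsilon\sum_{\xi,\xi'\in X_R}\nu^\lambda\{\eta_{|S_R}=\xi\}\,d'_{\xi,\xi'}\left(w(\xi')-w(\xi)\right)+O(\epsilon^2).
\]
\end{prop}

\begin{proof}
Let $M(\eta)\eqdef\mathsf E[W(\eta)]$. For finite $\eta$, put $h(\eta)\eqdef\sum_x\eta(x)-M(\eta)$. We have $M(1\omega)=M(\omega)+\lambda$. By Lemma \ref{Algebra},
\begin{align*}
\Omega_\lambda h(1\omega)&=(1-\lambda)\left(M(1\omega)-M(\omega)\right)=\varphi(\lambda),\\
\Omega_\lambda h(0\omega)&=-\lambda\left(M(0\omega)-M(\omega)\right)+\lambda\left(1-M(1\omega)+M(0\omega)\right)=\varphi(\lambda).
\end{align*}
Put $\psi\eqdef B_{d'}h$. This function involves only the increments of $h$ under changes in the box. So it makes sense whenever $M(\eta)<\infty$, and it is bounded by $2R|d'|$. For the rates $d^\lambda+\epsilon d'$, Dynkin's formula gives
\begin{equation}\label{dynkin}
\EE_\zero[N_t]-\EE_\zero[M(\eta_t)]=\varphi(\lambda)t+\epsilon\int_0^t\EE_\zero[\psi(\eta_s)]\,ds.
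\end{equation}

Let $V$ be the function of section \ref{Low} for $d^0=d^\lambda$ and $r=\frac12$. By \eqref{drift}, $\EE_\zero[V(\eta_t)]$ is bounded uniformly in $t$ and in small $\epsilon$. Since $\nu^{1-\lambda}$ dominates $\nu^{1/2}$, Jensen's inequality gives $M\leq R+4\theta^{-1}\log V$. So $\EE_\zero[M(\eta_t)]$ is bounded.

On a set $\{V\leq A\}$, \eqref{finite} shows that $\Sigma_y(\eta)-y/2$ is bounded above, uniformly in $y$ and $\eta$. As $1-\lambda>\frac12$, the supremum defining $W(\xi'\cup\eta)$ is attained in $[0,n]$, outside an event whose $\mathsf P$-probability tends to $0$ as $n\to\infty$, uniformly on this set. Restricting the suprema to $[0,n]$ thus gives uniformly bounded cylinder functions which converge to $\psi$ uniformly on each set $\{V\leq A\}$. Consequently, the integral of $\psi$ passes to the limit along any weakly convergent sequence of measures for which the mean of $V$ stays bounded.

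Divide \eqref{dynkin} by $t$ and let $t\to\infty$. We get $j_\infty=\varphi(\lambda)+\epsilon\moy{\psi}{\mu_\infty}$. As $\epsilon\downarrow0$, $\mu_\infty$ converges to $\nu^\lambda$ by Proposition \ref{Analytic}. Hence the derivative of $j_\infty$ at $\epsilon=0$ is $\moy{\psi}{\nu^\lambda}$, and the remainder is $O(\epsilon^2)$ by analyticity.

When $\eta$ has the law $\nu^\lambda$, the walk $\Sigma_y(\eta)-\Sigma_y(\zeta)$ steps up with probability $\lambda^2$ and down with probability $(1-\lambda)^2$. So its supremum has the law of $\Gamma$. Splitting the walk at $y=R$, we obtain $\Sigma_R(\xi)-\int M(\xi\cup\eta)\nu^\lambda(d\eta)=w(\xi)$. This identifies $\moy{\psi}{\nu^\lambda}$ with the sum in the statement.
\end{proof}

\subsection{The proof of Theorem \ref{Particular}}

The mechanism \eqref{model} corresponds to $R=2$ and $d'_{01,11}=1$, the other entries of $d'$ being $0$. The pattern $01$ has probability $\varphi(\lambda)$ under $\nu^\lambda$. Replacing it by $11$ increases the maximum in the definition of $w$ by $1$, except when $\zeta(1)=\zeta(2)=1$ and $\Gamma=0$, in which case the maximum does not change. Therefore
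\[
w(11)-w(01)=(1-\lambda)^2\left(1-\frac{\lambda^2}{(1-\lambda)^2}\right)=1-2\lambda.
\]
Proposition \ref{FirstOrder} gives the expansion, and the power series converges by Theorem \ref{Main}(c). Comparison with Theorem \ref{SonigoTh} yields $p(\lambda)=1-2\lambda$.

For $\epsilon\geq0$, realize the mechanism with a clock of rate $\lambda$ which fills site $1$, and a clock of rate $\epsilon$ which fills it when site $2$ is occupied. Both maps are monotone and only add particles. So the process is attractive, it is non-decreasing in $\epsilon$, and it is dominated by the TASEP($\lambda+\epsilon$). In particular $\delta_\zero S(t)$ increases to a limit \cite[Proposition 3.1]{Sonigo}. This limit is asymptotically product with density $\rho_\infty$ by Theorem \ref{Main}(b), and the law of large numbers is Theorem \ref{Main}(a).

The same coupling shows that $j_\infty(\lambda,\cdot)$ is non-decreasing, and that it is at most $\varphi(\lambda+\epsilon)<\frac14$ when $\epsilon<\frac12-\lambda$. Put $\epsilon_c\eqdef\sup\{\epsilon:j_\infty(\lambda,\epsilon)<\frac14\}$, so that $\epsilon_c\geq\frac12-\lambda$. By Theorem \ref{Main}(c), $j_\infty(\lambda,\cdot)$ equals $\frac14$ on $[\epsilon_c,\infty)$ and is analytic on $[0,\epsilon_c)$. On the latter interval it is non-decreasing and has a positive derivative at $0$, so it is strictly increasing. \qed

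\end{document}
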